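\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Brownianity of the routed weight profile]{Brownianity and twin peaks for the routed weight profile \\ via the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

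\begin{abstract}
The routed weight profile of Brownian last passage percolation records the best scaled energy of a path that leaves a given level at a given place. Ganguly and Hammond proved that this profile closely resembles Brownian motion of rate two, and deduced that it rarely has two separated peaks of almost equal height. Their argument rests on an extensive theory of Brownian Gibbs ensembles. We give a short proof of both theorems that involves no resampling. The density of the top curve of Dyson Brownian motion is an expectation over a system with one particle fewer, and two uses of the Cauchy--Schwarz inequality reduce the problem to one exponential moment of the largest GUE eigenvalue. The conclusions are also stronger. The increments of the profile have a bounded density with respect to Brownian motion, uniformly in the size of the system, and the twin peaks bound is linear in the height discrepancy.
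\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Last passage percolation and its energy landscape}
In planar last passage percolation [LPP], a directed path collects energy from a random environment, and a path of greatest energy between two points is called a geodesic. For models in the Kardar--Parisi--Zhang [KPZ] universality class, a geodesic of length $n$ wanders by $n^{2/3}$ and its energy fluctuates by $n^{1/3}$. Energy that has been centred and measured on the latter scale is called weight.

To see how other paths compete with the geodesic, fix a height $a \in (0,1)$, and let $Z_n(x,a)$ be the greatest weight of a path from $(0,0)$ to $(0,1)$, in scaled coordinates, that passes through $(x,a)$. The function $x \mapsto Z_n(x,a)$ is the {\em routed weight profile}. The geodesic crosses height $a$ at its maximizer, and any other high peak signals a near ground state that takes a different route. Ganguly and Hammond studied this profile for Brownian LPP in \cite{GH23}, and used it in \cite{GH24} to locate the onset of chaos in a dynamical version of the model.

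\subsection{Principal conclusions in overview}
We give a new proof of the first main theorem of \cite{GH23} and of its principal application. These are Theorems~1.2 and~1.3 there. The later theorems of that paper, on moduli of continuity, slender excursions and cliffs, are not treated here.

\subsubsection{Brownian comparison}
By \cite[Theorem~1.2]{GH23}, an event of probability $\eta$ for Brownian motion of rate two has probability at most $\eta \exp\{O(1)(\log \eta^{-1})^{5/6}\}$ for the profile on a unit-order interval, provided that $\eta$ is not too small in terms of $n$. Theorem~\ref{t.main} below gives the bound $O(1)\,\eta$, for every $\eta$.

\subsubsection{Twin peaks}
By \cite[Theorem~1.3]{GH23}, a point at unit distance from the maximizer comes within $\sigma$ of the maximum with probability at most $\sigma \exp\{O(1)(\log \sigma^{-1})^{5/6}\}$. Theorem~\ref{t.twin} below gives $O(1)\,\sigma$, with a further factor $e^{-h|R|^3}$ when the maximizer is near $R$.

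\subsubsection{The mechanism}
The profile is a sum of two independent processes, each of them the top curve of a Dyson Brownian motion. On a time interval $[s,t]$, such a curve feels the lower curves in two ways. It must avoid them, and it is weighted by two products of distances to them, one at time $s$ and one at time $t$. For an upper bound we may forget about avoidance at intermediate times. Cauchy--Schwarz then separates the two products, and the second moment of each is, up to an explicit factor, the one-point density of the top curve. A question about paths thus becomes a question about one eigenvalue at one time.

\subsection{Earlier work}
Corwin and Hammond \cite{CH14} introduced the Brownian Gibbs property and used it to prove that the Airy$_2$ process is locally absolutely continuous with respect to Brownian motion. The jump ensemble method of Hammond \cite{Ham22} and Calvert, Hammond and Hegde \cite{CHH23} made this quantitative, with the exponent $5/6$ seen above. The proof in \cite{GH23} takes the main theorem of \cite{CHH23} as input, and then shows that this form of comparison survives the addition of independent processes.

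The closest result to ours is due to Dauvergne \cite{Dau24}. By a shorter Gibbs resampling argument, he proved that the increments of the top $k$ parabolic Airy lines on an interval of length $t \geq 1$ have Wiener density at most $e^{O_k(t^3)}$, and he found the asymptotics of this density. Bhatia \cite{Bha25} has outlined an adaptation of that argument to Brownian LPP, and has used it to derive a twin peaks estimate \cite[Proposition~82]{Bha25}. The boundedness of the density in the limit, the cubic exponent, and the idea of lifting the avoidance constraint on a window are all in \cite{Dau24}. Our Theorem~\ref{t.dyson} is a finite-$N$ counterpart of the case $k=1$ of his upper bound.

Two further ingredients are borrowed. Writing the density of the largest of $N$ eigenvalues as an expectation over the other $N-1$ is a standard step in large deviation theory, as in \cite{BDG01}. Deducing twin peaks bounds from the decomposition of Brownian motion at its maximum follows \cite{CHH23,GH23}. What we have not found elsewhere is the pathwise inequality (\ref{e.key}), which replaces the Gibbs analysis altogether.

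The outside results that we use are the identification of Brownian LPP with Dyson Brownian motion, one-point tail bounds for the largest GUE eigenvalue, Gaussian concentration, and classical facts about Brownian motion. Each is stated where it is needed. No result of \cite{CH14,Ham22,CHH23,GH23,Dau24,Bha25} is used.

\subsection{Brownian LPP and scaled coordinates}
Let $B(\cdot,k)$, $k \in \Z$, be independent two-sided standard Brownian motions. For integers $i \leq j$ and reals $x \leq y$, the maximum energy from $(x,i)$ to $(y,j)$ is
$$
M\big[(x,i) \to (y,j)\big] \, = \, \max_{x = z_i \leq z_{i+1} \leq \cdots \leq z_{j+1} = y} \ \sum_{k=i}^j \big( B(z_{k+1},k) - B(z_k,k) \big) \, .
$$
The list $(z_k)$ encodes a path that leaves level $k$ at location $z_{k+1}$.

Let $n \in \N$ and $a \in n^{-1}\Z \cap (0,1)$. The scaled point $(x,a)$ stands for $(\tau(x),na)$, where $\tau(x) = na + 2n^{2/3}x$. A path from $(0,0)$ to $(n,n)$ of energy $E$ has weight $2^{-1/2}n^{-1/3}(E - 2n)$. As in \cite{GH23}, $Z_n(x,a)$ is the greatest weight of such a path that leaves level $na$ at $\tau(x)$. Splitting the path at this step gives, for $\tau(x) \in [0,n]$,
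\begin{equation}\label{e.profile}
Z_n(x,a) = 2^{-1/2} n^{-1/3} \Big( M\big[(0,0) \to (\tau(x),na)\big] + M\big[(\tau(x),na+1) \to (n,n)\big] - 2n \Big) \, .
\end{equation}
Throughout, we write $a_+ = a + n^{-1}$,
$$
b = \min\{a, 1-a_+\} \qquad \text{and} \qquad \kappa(R) = - 2^{1/2} R \, \Big( \frac{1}{a} + \frac{1}{1-a_+} \Big) \, .
$$
The rate of a Brownian motion is its variance per unit time. The letters $C$ and $c$ denote positive absolute constants whose values may change between occurrences.

\subsection{Brownianity and twin peaks: the statements}

\begin{definition}\label{d.dom}
Let $I = [s,t]$, let $D, \nu > 0$ and $\mu \in \R$, and let $W$ be Brownian motion on $I$ of rate $\nu$ and drift $\mu$. A random continuous function $X$ is {\em $(D,\nu,\mu)$-dominated on $I$} if, for every Borel set $A$ of continuous functions on $I$,
$$
\PP \big( X(\cdot) - X(s) \in A \big) \, \leq \, D \cdot \PP \big( W(\cdot) - W(s) \in A \big) \, .
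$$
\end{definition}

\begin{theorem}\label{t.main}
There is an absolute constant $C$ with the following property. Let $n \in \N$ and $a \in n^{-1}\Z \cap (0,1)$ satisfy $nb \geq C$. Let $|R| \leq n^{1/6}b^{5/6}$ and $0 < \ell \leq n^{1/3}b/36$. Then $Z_n(\cdot,a)$ is $\big(D,2,\kappa(R)\big)$-dominated on $[R-\ell,R+\ell]$, with
$$
D = \exp\big\{ C (1 + \ell^3 b^{-2}) \big\} \, .
$$
\end{theorem}

To recover the theorem of Ganguly and Hammond, we recall their terminology. A random continuous function $X$ on an interval $[s,s+2d]$ is {\em $(g,G,d,m,\nu)$-Brownian} if
$$
\PP \big( X(\cdot) - X(s) \in A \big) \, \leq \, \eta \, G \exp \big\{ G d (\log \eta^{-1})^{5/6} \big\}
$$
for every Borel set $A$ whose probability $\eta$, for driftless Brownian motion of rate $\nu$ vanishing at $s$, satisfies $e^{-g m^{1/12}} \leq \eta \leq \min\{g, e^{-G d^6}\}$.

\begin{corollary}[{\cite[Theorem~1.2]{GH23}}]\label{c.gh}
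There are positive constants $c$, $G$ and $g$ with the following property. Let $n \in \N$, $a \in n^{-1}\Z \cap (0,1)$ and $|R| \leq 2^{-1} c\, n^{1/9} b^{7/9}$. Let $\ell \geq 1$ satisfy $-2^{-1}n^{1/3}a \leq R - \ell$ and $R + \ell \leq 2^{-1}n^{1/3}(1-a_+)$. Then the process $X(x) = Z_n(x,a) - \kappa(R)x$ on $[R-\ell,R+\ell]$ is $\big(g, G'\ell^6, \ell, n\min\{a,1-a\}, 2\big)$-Brownian, where $G' = G^{17/6} g^{-5/6} b^{-34/3}$.
\end{corollary}

The drift is exactly the one in \cite{GH23}, where $-\kappa(R)$ is written as the sum of $2^{1/2}R/(a(1-a))$ and $2^{1/2}R/(n(1-a_+)(1-a))$. The condition $\ell \geq 1$ is not printed in that statement but is used in its proof. Some such condition is necessary, because the prefactor $G'\ell^6$ vanishes as $\ell \to 0$. Theorem~\ref{t.main} covers small $\ell$ too.

Let $x_*$ denote the maximizer of $Z_n(\cdot,a)$. It is almost surely unique, though the proof below applies to any measurable choice.

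\begin{theorem}\label{t.twin}
For each compact interval $K \subset (0,1)$, there are positive $H$, $h$ and $n_0$ with the following property. Let $n \geq n_0$, $a \in n^{-1}\Z \cap K$, $|R| \leq h n^{1/6}$, $1 \leq \ell \leq h n^{1/3}$, $0 < 3\e < \ell' \leq \ell$ and $\sigma > 0$. Put $\sigma_* = \min\{\sigma,1\}$. Then
\begin{multline*}
\PP \Big( |x_* - R| \leq \ell/3 \, , \ \sup_{x : \, \e \leq |x - x_*| \leq \ell'/3} \big( Z_n(x,a) + \sigma |x - x_*|^{1/2} \big) \geq Z_n(x_*,a) \Big) \\
\leq \ \sigma_* \log(\ell'/\e) \, \exp \big\{ H \ell^3 - h |R|^3 \big\} \, .
\end{multline*}
\end{theorem}

In \cite[Theorem~1.3]{GH23}, the same probability is bounded, for $|R| \leq hn^{1/9}$ and $\ell < hn^{1/1370}$, by
$$
\log(\ell'/\e) \max \Big\{ \sigma_* \exp\big\{ -hR^2\ell + H\ell^{19}(1 + R^2 + \log \sigma_*^{-1})^{5/6} \big\} , \, \exp\{-hn^{1/12}\} \Big\} \, .
$$
Since $R^2 \ell \leq |R|^3 + \ell^3$, this follows from Theorem~\ref{t.twin} on replacing $H$ by $H+h$.

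\section{The top curve of Dyson Brownian motion}\label{s.dyson}

In this section we compare a single last passage profile to Brownian motion. Write
$$
L_N(t) = M\big[(0,0) \to (t,N-1)\big] \, , \qquad t \geq 0 \, ,
$$
for the profile across $N$ levels. It follows the curve $2\sqrt{Nt}$, whose slope at $t$ is $\sqrt{N/t}$. The comparison holds on any window in which this slope is close to the chosen drift.

\begin{theorem}\label{t.dyson}
There are absolute constants $C$ and $N_0$ such that, for $N \geq N_0$, $\mu > 0$ and $1 \leq T \leq N^{1/3}/2$, the process $L_N$ is $\big(e^{CT^3},1,\mu\big)$-dominated on the interval
$$
\Big\{ t \geq 0 : \big| \mu \sqrt{t/N} - 1 \big| \leq T N^{-1/3} \Big\} \, .
$$
\end{theorem}

The proof has three steps, to each of which a subsection is devoted.
\begin{enumerate}
\item We bound the density of $L_N$ on path space in terms of its one-point densities.
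\item We integrate out the starting height, and obtain an explicit domination constant.
\item We estimate this constant, using tail bounds for the largest GUE eigenvalue.
\end{enumerate}

\subsection{Removing the top curve}
Let $\Delta(x) = \prod_{i<j}(x_i - x_j)$ and $\R^N_> = \{x \in \R^N : x_1 > \cdots > x_N\}$. Dyson Brownian motion $\lambda = (\lambda_1,\dots,\lambda_N)$, begun at the origin, is the Doob transform by $\Delta$ of standard Brownian motion in $\R^N$ killed on leaving $\R^N_>$. At time $r > 0$, it has the density
\begin{equation}\label{e.gue}
\gamma_N \, r^{-N^2/2} \, \Delta(x)^2 \, e^{-|x|^2/2r} \qquad (x \in \R^N_>)
\end{equation}
of the eigenvalues of a GUE matrix of variance $r$, where $\gamma_N$ is a normalizing constant. Our first input is the theorem of O'Connell and Yor \cite{OY02} (see also \cite{BJ02}) that {\em the processes $L_N$ and $\lambda_1$ have the same law}.

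Fix $0 < s < t$. Let $\WW$ be the $\sigma$-finite measure on continuous functions $f:[s,t] \to \R$ under which $f(s)$ is distributed according to Lebesgue measure and $f - f(s)$ is an independent standard Brownian motion. The Doob transform multiplies the killed Wiener measure by $\Delta(f(t))/\Delta(f(s))$. Hence $\lambda$, restricted to $[s,t]$, has the density
\begin{equation}\label{e.path}
\gamma_N \, s^{-N^2/2} \, e^{-|f(s)|^2/2s} \, \Delta\big(f(s)\big) \, \Delta\big(f(t)\big) \, \one\big\{ f_1 > \cdots > f_N \text{ on } [s,t] \big\}
\end{equation}
with respect to $\WW^{\otimes N}$.

\begin{lemma}\label{l.key}
Let $N \geq 2$. Let $p_r$ be the Lebesgue density of $\lambda_1(r)$, and let $q$ be the density with respect to $\WW$ of $\lambda_1$ restricted to $[s,t]$. Then, writing $x = f(s)$ and $y = f(t)$,
\begin{equation}\label{e.key}
q(f) \, \leq \, (t/s)^{(2N-1)/4} \, \sqrt{p_s(x) \, p_t(y)} \ \exp \Big\{ \frac{y^2}{4t} - \frac{x^2}{4s} \Big\} \, .
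\end{equation}
\end{lemma}

{\bf Proof.} Let $\xi$ be Dyson Brownian motion with $N-1$ particles, and set
$$
\chi_r(x) = \prod_{j=1}^{N-1} \max\big\{ x - \xi_j(r), 0 \big\} \qquad \text{and} \qquad c_r = \frac{\gamma_N}{\gamma_{N-1}} \, r^{-(2N-1)/2} \, .
$$
Insert the factorization $\Delta(x_1,\dots,x_N) = \Delta(x_2,\dots,x_N) \prod_{j \geq 2}(x_1 - x_j)$ into (\ref{e.gue}) and (\ref{e.path}), and integrate out the coordinates $2,\dots,N$. The factors that involve only these coordinates are, up to normalization, (\ref{e.gue}) and (\ref{e.path}) for $\xi$. Since $N^2 - (N-1)^2 = 2N-1$, we obtain
\begin{align*}
p_r(x) &= c_r \, e^{-x^2/2r} \, \E \big[ \chi_r(x)^2 \big] \, , \\
q(f) &= c_s \, e^{-x^2/2s} \, \E \big[ \chi_s(x) \, \chi_t(y) \, \one\{ f > \xi_1 \text{ on } [s,t] \} \big] \, .
\end{align*}
Drop the indicator, apply Cauchy--Schwarz, and use the formula for $p_r$ at $r = s$ and $r = t$:
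$$
q(f) \, \leq \, c_s \, e^{-x^2/2s} \, \Big( \frac{p_s(x) \, e^{x^2/2s}}{c_s} \Big)^{1/2} \Big( \frac{p_t(y) \, e^{y^2/2t}}{c_t} \Big)^{1/2} \, .
$$
This is (\ref{e.key}), because $c_s/c_t = (t/s)^{(2N-1)/2}$. \qed

\subsection{Integrating out the starting height}
Let $\Lambda = \lambda_1(1)$. By (\ref{e.gue}), $\lambda_1(r)$ has the law of $\sqrt{r}\,\Lambda$.

\begin{proposition}\label{p.explicit}
For $N \geq 2$, $0 < s < t$ and $\mu > 0$, the process $\lambda_1$ is $(D,1,\mu)$-dominated on $[s,t]$, where
$$
D^2 \, = \, (t/s)^{N - 1/2} \, e^{-\mu^2(t-s)} \ \E \Big[ e^{-(\Lambda - 2\mu\sqrt{s})^2/2} \Big] \ \E \Big[ e^{(\Lambda - 2\mu\sqrt{t})^2/2} \Big] \, .
$$
\end{proposition}

{\bf Proof.} Define $\WW^\mu$ as we did $\WW$, but with drift $\mu$. By the Cameron--Martin formula, $\mathrm{d}\WW/\mathrm{d}\WW^\mu = \exp\{-\mu(y-x) + \mu^2(t-s)/2\}$. Multiply (\ref{e.key}) by this factor and complete the two squares. We find that the density of $\lambda_1$ with respect to $\WW^\mu$ is at most $D_0 \, \phi(x) \, \psi(y)$, where $D_0 = (t/s)^{(2N-1)/4} e^{-\mu^2(t-s)/2}$,
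$$
\phi(x) = \sqrt{p_s(x)} \, e^{-(x - 2\mu s)^2/4s} \qquad \text{and} \qquad \psi(y) = \sqrt{p_t(y)} \, e^{(y - 2\mu t)^2/4t} \, .
$$
Under $\WW^\mu$, we have $f = x + \omega$, where $x$ is Lebesgue distributed and $\omega$ is an independent Brownian motion of drift $\mu$ that vanishes at $s$. So the density of $\lambda_1(\cdot) - \lambda_1(s)$ with respect to the law of $\omega$ is at most
$$
D_0 \int_\R \phi(x) \, \psi\big(x + \omega(t)\big) \dd x \ \leq \ D_0 \, \|\phi\|_2 \, \|\psi\|_2 \, ,
$$
by a second use of Cauchy--Schwarz. The quantities $\|\phi\|_2^2$ and $\|\psi\|_2^2$ are the two expectations in the statement. \qed

\subsection{An exponential moment of the largest eigenvalue}
Set $V = \Lambda - 2\sqrt{N}$. A single estimate on this random variable remains to be made.

\begin{lemma}\label{l.moment}
There are absolute constants $C$ and $N_0$ such that, for $N \geq N_0$ and $T \geq 1$,
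$$
\E \exp \big\{ V^2/2 - 2TN^{1/6} V \big\} \, \leq \, C e^{4T^2} \, .
$$
\end{lemma}

We first show how the lemma gives the theorem.

{\bf Proof of Theorem~\ref{t.dyson}.} Put $u = TN^{-1/3} \leq 1/2$. The interval in question is $[s,t]$, where $\mu\sqrt{s} = (1-u)\sqrt{N}$ and $\mu\sqrt{t} = (1+u)\sqrt{N}$. We bound the constant $D$ of Proposition~\ref{p.explicit}.

We have $\mu^2(t-s) = 4Nu$, and $\log \frac{1+u}{1-u} \leq 2u + u^3$ for $0 \leq u \leq 1/2$. Therefore
$$
(t/s)^{N-1/2} \, e^{-\mu^2(t-s)} \, \leq \, \exp \Big\{ 2N \log \frac{1+u}{1-u} - 4Nu \Big\} \, \leq \, e^{2Nu^3} \, = \, e^{2T^3} \, .
$$
With $\theta = 2u\sqrt{N} = 2TN^{1/6}$, the product of the two expectations is
$$
\E \big[ e^{-(V+\theta)^2/2} \big] \, \E \big[ e^{(V-\theta)^2/2} \big] \, = \, \E \big[ e^{-V^2/2 - \theta V} \big] \, \E \big[ e^{V^2/2 - \theta V} \big] \, \leq \, \Big( \E \big[ e^{V^2/2 - \theta V} \big] \Big)^2 \, .
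$$
Lemma~\ref{l.moment} now yields $D \leq C e^{T^3 + 4T^2}$. As $T \geq 1$, the theorem follows. \qed

The lemma rests on two published estimates. The first is \cite[Theorem~1]{LR10}, with $\beta = 2$: for $N \geq 1$ and $0 < \e \leq 1$,
\begin{equation}\label{e.lr}
\PP \big( V \geq 2\e\sqrt{N} \big) \leq C e^{-cN\e^{3/2}} \qquad \text{and} \qquad \PP \big( V \leq -2\e\sqrt{N} \big) \leq C e^{-cN^2\e^3} \, .
\end{equation}
The second is Gaussian concentration \cite{Led01}: a $1$-Lipschitz function of a standard Gaussian vector exceeds its median by at least $w \geq 0$ with probability at most $e^{-w^2/2}$. This applies to $\Lambda$. Indeed, a GUE matrix of variance one is a standard Gaussian vector in the space of Hermitian matrices with the Hilbert--Schmidt norm, and the largest eigenvalue is $1$-Lipschitz for that norm.

{\bf Proof of Lemma~\ref{l.moment}.} {\em The contribution of $V \geq 0$.} By the first bound in (\ref{e.lr}), with $\e = N^{-1/2}/2$, the median of $V$ is at most one when $N$ is large. Thus $\PP(V \geq w) \leq e^{-(w-1)^2/2}$ for $w \geq 1$. Since $2TN^{1/6} \geq 2$, the integrand on $\{V \geq 0\}$ is at most $F(V)$, where $F(w) = e^{w^2/2 - 2w}$. As $F \leq 1$ on $[0,2]$, the contribution is at most
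$$
1 + \int_2^\infty F'(w) \, \PP(V \geq w) \dd w \ \leq \ 1 + \int_2^\infty (w-2) \, e^{-w} \dd w \ \leq \ 2 \, .
$$

{\em The contribution of $V < 0$.} Set $U = N^{1/6}\max\{-V,0\}$. We claim that, when $N \geq 27$,
\begin{equation}\label{e.utail}
\PP(U \geq x) \leq C e^{-x^2} \qquad \text{for all } x > 0 \, .
\end{equation}
If $x \leq 4N^{2/3}$, the second bound in (\ref{e.lr}), with $\e = xN^{-2/3}/4$, gives $\PP(U \geq x) \leq Ce^{-cx^3}$, which suffices. If $x > 4N^{2/3}$, then $U \geq x$ forces $\Lambda \leq -xN^{-1/6}/2$. Now $\Lambda$ is at least the average of the eigenvalues, which is a centred Gaussian of variance $1/N$. So $\PP(U \geq x) \leq \exp\{-N^{2/3}x^2/8\} \leq e^{-x^2}$, and (\ref{e.utail}) is proved.

On $\{V < 0\}$, the exponent in the lemma is at most $U^2/2 + 2TU \leq 3U^2/4 + 4T^2$. By (\ref{e.utail}), $\E\, e^{3U^2/4} \leq C$. This contribution is therefore at most $Ce^{4T^2}$. \qed

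\section{Brownianity and twin peaks for the routed profile}\label{s.routed}

We now derive the results of the introduction. The first subsection proves Theorem~\ref{t.main} and Corollary~\ref{c.gh}. The second bounds the probability of twin peaks for Brownian motion, and the third transfers this bound to the profile.

\subsection{Adding the forward and backward profiles}
Domination is an inequality between measures, so it is preserved by measurable maps and by products. In particular:
\begin{itemize}
\item it passes to subintervals;
\item if $X$ is $(D,1,\mu)$-dominated and $\alpha,\beta \neq 0$, then $x \mapsto \alpha X(\beta x + \beta')$ is $(D,\alpha^2|\beta|,\alpha\beta\mu)$-dominated on the corresponding interval;
\item if $X_1$ and $X_2$ are independent and $X_i$ is $(D_i,\nu_i,\mu_i)$-dominated on $I$, then $X_1 + X_2$ is $(D_1D_2,\nu_1+\nu_2,\mu_1+\mu_2)$-dominated on $I$.
\end{itemize}

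{\bf Proof of Theorem~\ref{t.main}.} We may assume that $nb \geq \max\{36^3,N_0\}$. Set $a_1 = a$, $a_2 = 1 - a_+$, $m_i = na_i$ and $N_i = m_i + 1$. The two energies in (\ref{e.profile}) use disjoint sets of $N_1$ and $N_2$ levels, so they are independent. The half-turn that replaces $B(t,k)$ by $B(n,n-k) - B(n-t,n-k)$ preserves the law of the environment and makes the second energy into a profile of the form $L_{N_2}$. Hence $Z_n(\cdot,a)$ has the same increments in law as
\begin{equation}\label{e.sum}
x \, \mapsto \, 2^{-1/2} n^{-1/3} \Big( L_{N_1}\big(t_1(x)\big) + L'_{N_2}\big(t_2(x)\big) \Big) \, ,
\end{equation}
where $L'$ is an independent copy of $L$, $t_1(x) = m_1 + 2n^{2/3}x$ and $t_2(x) = m_2 + 1 - 2n^{2/3}x$.

We will apply Theorem~\ref{t.dyson} to the two terms, with drifts $\mu_i = 1 - \rho_i$, where $\rho_1 = n^{-1/3}R/a_1$ and $\rho_2 = -n^{-1/3}R/a_2$. Put $z = \ell b^{-2/3}$, so that $z \leq (nb)^{1/3}/36$. For $|x - R| \leq \ell$, write $t_i(x) = m_i(1 + 2\rho_i + \delta_i)$. The hypotheses on $R$ and $\ell$ give
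$$
\rho_i^2 \leq m_i^{-1/3} \qquad \text{and} \qquad |\delta_i| \leq (2z+1) \, m_i^{-1/3} \, .
$$
In particular $|\rho_i|, |\delta_i| \leq 1/4$, so that $\mu_i$ and $t_i(x)$ are positive. The terms linear in $\rho_i$ cancel in the product
$$
\frac{\mu_i^2 \, t_i(x)}{N_i} \, = \, \Big( 1 - 3\rho_i^2 + 2\rho_i^3 + (1-\rho_i)^2 \delta_i \Big) \Big( 1 - \frac{1}{N_i} \Big) \, .
$$
Since $|\sqrt{w} - 1| \leq |w-1|$ for $w \geq 0$, and $N_i \leq 2m_i$, we obtain
$$
\Big| \mu_i \sqrt{t_i(x)/N_i} - 1 \Big| \, \leq \, 4\rho_i^2 + 2|\delta_i| + N_i^{-1} \, \leq \, 7(1+z) \, m_i^{-1/3} \, \leq \, T N_i^{-1/3} \, ,
$$
where $T = 9(1+z)$. Moreover $T \leq (nb)^{1/3}/2 \leq N_i^{1/3}/2$, so Theorem~\ref{t.dyson} applies.

The functions $t_1$ and $t_2$ have slopes $2n^{2/3}$ and $-2n^{2/3}$. The two summands in (\ref{e.sum}), with their common prefactor, are therefore dominated on $[R-\ell,R+\ell]$ with constant $e^{CT^3}$, rate one, and drifts $2^{1/2}n^{1/3}\mu_1$ and $-2^{1/2}n^{1/3}\mu_2$. Their sum is dominated with constant $e^{2CT^3}$, rate two, and drift $2^{1/2}n^{1/3}(\rho_2 - \rho_1) = \kappa(R)$. As $T^3 \leq C(1 + \ell^3b^{-2})$, the proof is complete. \qed

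{\bf Proof of Corollary~\ref{c.gh}.} Take $c = 1$, $g = e^{-1}$ and $G$ large. The hypotheses exclude $b = 0$, so $nb \geq 1$. It follows that $|R| \leq n^{1/6}b^{5/6}$ and that $m = n\min\{a,1-a\}$ is at most $2nb$. Put $z = \ell b^{-2/3} \geq 1$.

There is nothing to prove unless some $\eta$ satisfies $e^{-gm^{1/12}} \leq \eta \leq e^{-G'\ell^{12}}$. In that case,
$$
Gz \, \leq \, G'\ell^{12} \, \leq \, m^{1/12} \, \leq \, 2(nb)^{1/3} \, .
$$
For large $G$, this implies the remaining hypotheses $nb \geq C$ and $\ell \leq n^{1/3}b/36$ of Theorem~\ref{t.main}. An event of Brownian probability $\eta$ thus has probability at most $\eta \, e^{2Cz^3}$ for the increments of $X$. If $G \geq 2C$, then $2Cz^3 \leq G'\ell^7$. Also $G'\ell^6 \geq 1$, and $\log \eta^{-1} \geq 1$ when $\eta \leq g$. So the probability is at most $\eta \, G'\ell^6 \exp\{G'\ell^7(\log \eta^{-1})^{5/6}\}$, as required. \qed

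\subsection{Twin peaks for Brownian motion}
Let $0 < \e \leq r \leq L/3$ and $\sigma > 0$. Let $\mathsf{TP}(L,r,\e,\sigma)$ be the set of continuous $f:[-L,L] \to \R$ that attain their maximum at a point $y \in [-L/3,L/3]$ and satisfy $f(y) - f(x) \leq \sigma|x-y|^{1/2}$ for some $x$ with $\e \leq |x-y| \leq r$. This set is closed, and membership of it depends only on the increments of $f$.

\begin{proposition}\label{p.bm}
If $W$ is Brownian motion on $[-L,L]$ of rate two and drift $\kappa \in \R$, then
$$
\PP \big( W \in \mathsf{TP}(L,r,\e,\sigma) \big) \, \leq \, C \sigma_* \log(3r/\e) \, e^{-\kappa^2 L/12} \, .
$$
\end{proposition}

We use the decomposition of Denisov \cite{Den84} and Imhof \cite{Imh84}; see also \cite{AGP95}. Let $y$ be the almost surely unique maximizer of $W$. {\em Given $y$ and the two differences $W(y) - W(\pm L)$, the processes
$$
Y_\pm(t) = 2^{-1/2} \big( W(y) - W(y \pm t) \big) \, , \qquad 0 \leq t \leq L \mp y \, ,
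$$
are three-dimensional Bessel bridges begun at zero.} The drift has no effect on this statement, since its Cameron--Martin density is a function of $W(L) - W(-L)$, which the conditioning fixes.

{\bf Proof of Proposition~\ref{p.bm}.} By symmetry, suppose that $\kappa \geq 0$. Write $W(x) = 2^{1/2}B(x) + \kappa x$. If $|y| \leq L/3$, then $W(y) \geq W(L)$ implies that the standard Brownian motion $t \mapsto B(L-t) - B(L)$ reaches $2^{1/2}\kappa L/3$ by time $4L/3$. By the reflection principle,
\begin{equation}\label{e.mid}
\PP \big( |y| \leq L/3 \big) \leq e^{-\kappa^2 L/12} \, .
\end{equation}

Now condition as above, with $|y| \leq L/3$. Let $Y$ be either of the two Bessel bridges. Its duration $S$ is at least $2L/3 \geq 2r$. We must bound the probability that $Y(t) \leq \sigma\sqrt{t/2}$ for some $t \in [\e,r]$. The process $Y$ is the modulus of a Brownian bridge in $\R^3$ begun at the origin, so time inversion lets us write
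$$
Y(t) = t \, \big| \zeta + \beta(t^{-1} - S^{-1}) \big| \, ,
$$
where $\beta$ is standard Brownian motion in $\R^3$ and $\zeta \in \R^3$ is a fixed vector with $S|\zeta| = Y(S)$. For $t \leq r$, the time $w = t^{-1} - S^{-1}$ lies between $1/(2t)$ and $1/t$. Our event thus implies that
$$
|\zeta + \beta(w)| \leq \sigma\sqrt{w} \qquad \text{for some } w \in \big[ 1/(2r), 1/\e \big] \, .
$$
Cover this range by $\lceil \log_2(2r/\e) \rceil$ intervals of the form $[v,2v]$. Brownian motion in $\R^3$ begun at $x$ visits the ball of radius $\rho$ about the origin with probability at most $\rho/|x|$. By the Markov property at time $v$, each interval contributes at most
$$
\sigma\sqrt{2v} \ \E \, |\zeta + \beta(v)|^{-1} \, \leq \, 3\sigma \, .
$$
Here we used Brownian scaling and the bound $\E|x + \beta(1)|^{-1} \leq 1 + (2\pi)^{-3/2}\int_{|x'| \leq 1}|x'|^{-1} \dd x' < 2$, which holds for every $x \in \R^3$.

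Summing over the intervals and the two bridges, we see that the conditional probability of $\mathsf{TP}(L,r,\e,\sigma)$ is at most $\min\{1, 6\sigma\lceil \log_2(2r/\e) \rceil\} \leq C\sigma_*\log(3r/\e)$. Multiplying by (\ref{e.mid}) gives the proposition. \qed

\subsection{Twin peaks for the routed weight profile}
The cubic decay in $R$ comes from making the comparison on a window whose length is at least a small multiple of $|R|$.

{\bf Proof of Theorem~\ref{t.twin}.} For $n \geq n_0$ and $a \in K$, the quantity $b$ is at least some $b_0 = b_0(K) > 0$. Let $C_1 = C(1 + b_0^{-2})$, with $C$ as in Theorem~\ref{t.main}. Choose $\delta \in (0,1)$ so that $C_1\delta^2 \leq 1/2$, and set $L = \max\{\ell, \delta|R|\}$. Thus $1 \leq L \leq hn^{1/3}$. If $h$ is small and $n_0$ is large, Theorem~\ref{t.main} shows that $Z_n(\cdot,a)$ is $\big(e^{C_1L^3},2,\kappa(R)\big)$-dominated on $[R-L,R+L]$.

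On the event in Theorem~\ref{t.twin}, the function $Z_n(R + \cdot\,,a)$ belongs to $\mathsf{TP}(L,\ell'/3,\e,\sigma)$. Since $a^{-1} + (1-a_+)^{-1} \geq 4$, we have $\kappa(R)^2 \geq 12R^2$. By Proposition~\ref{p.bm}, the probability of the event is therefore at most
$$
C \sigma_* \log(\ell'/\e) \, \exp \big\{ C_1L^3 - R^2L \big\} \, .
$$
Finally,
$$
C_1L^3 - R^2L \ \leq \ C_1\ell^3 + C_1\delta^3|R|^3 - \delta|R|^3 \ \leq \ C_1\ell^3 - \delta|R|^3/2 \, .
$$
We take $h \leq \delta/2$, and use $\ell \geq 1$ to absorb the prefactor $C$ into $e^{H\ell^3}$. \qed

\end{document}
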